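# A sharp local–global bound for torsion on abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian surface over a number field, and let $m$ be prime to $6$. We prove that if $m^2$ divides the order of almost every reduction of $A$, then $m$ divides the torsion order of an isogenous surface. The exponent $2$ is optimal. We also determine all prime powers modulo which a subgroup of $\mathrm{Sp}_4$ can violate the local–global principle of Lang and Katz. This extends and corrects a theorem of Cullinan and Yelton. Finally, we give explicit counterexamples over $\mathbb Q$ modulo $4$ and $9$, and show that over $\mathbb Q$ there are none modulo any power of a prime $\ell\ge13$.

## 1. Introduction

Let $A$ be an abelian variety over a number field $K$, and let $\ell$ be a prime. Define:

- $n_\ell(A)$, the largest $k$ such that $\ell^k\mid\#A(\mathbb F_{\mathfrak p})$ for a set of primes $\mathfrak p$ of density one;
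- $t_\ell(A)$, the largest $k$ such that $\ell^k\mid\#A'(K)_{\rm tors}$ for some $A'$ that is $K$-isogenous to $A$.

Always $t_\ell(A)\le n_\ell(A)$, and Lang asked whether equality holds. We call $A$ a *counterexample modulo $\ell^k$* if $t_\ell(A)<k\le n_\ell(A)$.

Let $v$ be the valuation with $v(\ell)=1$. For a compact group $G$ acting on a finite-dimensional $\mathbb Q_\ell$-vector space, put
$$n(G)=\min_{g\in G}v(\det(1-g)),\qquad t(G)=\sup v(\#L/L').$$
The supremum is over stable lattices $L'\subset L$ such that $G$ acts trivially on $L/L'$. For the Galois action on $V_\ell(A)$ these numbers are $n_\ell(A)$ and $t_\ell(A)$ [Ka, Introduction]. We use the word "counterexample" for groups too.

### Previous results

Katz [Ka] proved that $n_\ell=t_\ell$ for elliptic curves, and that $n_\ell\ge1$ implies $t_\ell\ge1$ for surfaces. He gave counterexamples for odd $\ell$ in dimension at least $3$. Cullinan [Cu] showed that counterexamples modulo $2$ begin in dimension $4$. Serre found a counterexample modulo $4$ in $\mathrm{Sp}_4(\mathbb Z_2)$; see [CY, §3.4].

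The main theorem of Cullinan and Yelton [CY] lists the possible maximal counterexamples modulo $\ell^2$ in $\mathrm{Sp}_4(\mathbb Z_\ell)$. Its cases (a) and (b) concern $\ell=2$, and case (c) concerns odd $\ell$. They assert that case (c) occurs, and deduce that Lang's question has a negative answer modulo $\ell^2$. They do not treat higher exponents, and they ask about powers of $2$ in higher dimension and about small fields of definition.

More recently, Alessandrì and Coppola [AC] proved $n_\ell=t_\ell$ for varieties of $\mathrm{GL}_2$-type whose endomorphism field has a single prime above $\ell$. I know of no earlier upper bound for $n_\ell$ in terms of $t_\ell$ for general surfaces with $t_\ell\ge1$.

### New results

**Theorem 1.**

(a) Every abelian surface $A/K$ satisfies
$$n_\ell(A)\le 2\,t_\ell(A),$$
except possibly when $\ell\le3$ and $K(A[\ell])/K$ is an $\ell$-extension. In that case $n_\ell(A)\le4\,t_\ell(A)$.

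(b) Let $\ell$ be any prime, and let $0\le t\le n\le2t$ be integers. There is an absolutely simple, principally polarized abelian surface over a number field with $(t_\ell,n_\ell)=(t,n)$.

So for $\ell\ge5$ the possible pairs $(t_\ell,n_\ell)$ are exactly those with $t\le n\le 2t$. Katz's theorem for surfaces is the case $t=0$ of (a).

**Theorem 2.** A compact subgroup of $\mathrm{Sp}_4(\mathbb Q_\ell)$ that is a counterexample modulo $\ell^k$ exists if and only if either $\ell=2$ and $k\ge2$, or $\ell=3$ and $k\ge3$.

Write $\omega$ for the mod $\ell$ cyclotomic character.

**Theorem 3.** Let $A/K$ be an abelian surface.

(a) If $\omega^2$ is not a composition factor of $A[\ell]$, then $n_\ell(A)=t_\ell(A)$. Consequently, if $[K(\zeta_\ell):K]\ge3$ and $n_\ell(A)>t_\ell(A)$, then $A[\ell]^{\rm ss}\cong\omega^{-1}\oplus1\oplus\omega\oplus\omega^2$.

(b) Suppose $\zeta_{\ell^r}\in K$ with $r\ge1$. Then $t_\ell(A)\ge\min(n_\ell(A),2r)$ if $\ell\ge5$, and $t_\ell(A)\ge\min(n_\ell(A),2)$ if $\ell=3$.

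(c) Let $\ell$ be odd and $\delta\mid\ell-1$. There is a surface that is a counterexample modulo $\ell^2$ over some $K$ with $[K(\zeta_\ell):K]=\delta$ if and only if $\delta>1$.

**Theorem 4.**

(a) The product of the elliptic curves $y^2=x^3-432$ and $y^2=x^3-1$ is a counterexample over $\mathbb Q$ modulo $4$ and modulo $9$.

(b) Let $A/\mathbb Q$ be an abelian surface. Then $n_\ell(A)=t_\ell(A)$ if $\ell\ge13$, or if $\ell\ge5$ and $A$ is semistable at $\ell$.

**Corollary 5.** For every prime $\ell$ and every $k\ge2$, there are counterexamples modulo $\ell^k$ in every dimension at least $2$.

With the results of Katz and Cullinan for $k=1$, this settles Lang's question for every dimension and every prime power.

**Correction to [CY].** By Theorem 2, case (c) of the main theorem of [CY] never occurs, contrary to [CY, §4]. The error can be seen in the two explicit examples there. In the first, every element acts modulo $\ell$ by
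$$e_1\mapsto e_1+\beta e_3,\qquad e_3\mapsto\epsilon^{-1}e_3,\qquad e_4\mapsto e_4.$$
So $\langle e_1,e_3,e_4\rangle/\langle e_3\rangle$ is a trivial subquotient of order $\ell^2$. In the second example the same holds with $e_2$ in place of $e_3$. Their conclusion that Lang's question fails modulo $\ell^2$ is nevertheless true, by Theorem 1(b). For odd $\ell$ it requires a nontrivial similitude character.

I do not know whether the factor $2$ holds in the exceptional case of Theorem 1(a), or whether semistability is needed for $\ell=5,7,11$ in Theorem 4(b).

## 2. Lattices and spaces of matrices

Throughout, $V$ is a $4$-dimensional symplectic space over $\mathbb Q_\ell$. We write $\mu$ for the similitude character, $x^*$ for the adjoint of $x$, and $L^\vee$ for the dual lattice. A bar denotes reduction modulo the maximal ideal.

A trivial quotient of $L$ is a quotient of $L/(g-1)L$, so $t(G)\le n(G)$. Since taking coinvariants is right exact,
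$$t(G\text{ on }W_1\oplus W_2)\le t(G\text{ on }W_1)+t(G\text{ on }W_2).\tag{1}$$

**Thickening.** Let $G\subset\mathrm{GSp}(V)$ be compact, with a stable lattice $L_0$. Multiply $G$ by the group of similitudes of $L_0$ that are trivial on $L_0/\ell^cL_0$. The resulting compact open group $G'$ satisfies $t(G')\le t(G)$ and $\min(c,n(G))\le n(G')<\infty$. If $n(G)<\infty$, both invariants are unchanged for large $c$. The same construction works inside $\mathrm{Sp}(V)$. When proving lower bounds for $t(G)$ we may therefore assume that $G$ is open in $\mathrm{GSp}(V)$, or in $\mathrm{Sp}(V)$. In §§3–5 we assume $n(G)<\infty$.

Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$ with $\pi=\sqrt\ell$ adjoined. For a $\mathbb Q_\ell$-space $W$ we use both $\mathbb Z_\ell$-lattices in $W$ and $\mathcal O$-lattices in $W\otimes\mathcal O$. For any two lattices put $[L:L']=v(\det a)$, where $aL=L'$. For a finitely generated $\mathbb Z_\ell$-module $\Lambda\subset\operatorname{End}W$, define
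$$t(\Lambda)=\sup\{[L:L']:\Lambda L\subset L'\},\qquad d(\Lambda)=\min_{x\in\mathcal O\Lambda}v(\det x),$$
with the supremum taken over $\mathbb Z_\ell$-lattices. Clearly $t(\Lambda)\le d(\Lambda)$.

Suppose $t(\Lambda)<\infty$. Then $\Lambda L$ is a lattice for every lattice $L$, and $\Lambda$ spans a space of maps $\overline\Lambda\subset\operatorname{Hom}(\overline L,\overline{\Lambda L})$. Call $L$ *extremal* if $[L:\Lambda L]=t(\Lambda)$. Call a linear space $S\subset\operatorname{Hom}(X,Y)$ with $\dim X=\dim Y$ *semistable* if $\dim SP\ge\dim P$ for all subspaces $P\subset X$.

The ideas in the next two lemmas come from the theory of noncommutative rank; see [DM], and [Hi] for valued fields. We prove what we need.

**Lemma 2.1.** Suppose $t(\Lambda)<\infty$.

(a) Allowing $\mathcal O$-lattices does not change $t(\Lambda)$. Over either ring, $L$ is extremal if and only if $\overline\Lambda$ is semistable.

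(b) If a compact group $G$ normalizes $\Lambda$, there is a $G$-stable extremal $\mathbb Z_\ell$-lattice.

(c) If $\overline\Lambda$ contains an invertible map for some extremal $\mathcal O$-lattice, then $d(\Lambda)=t(\Lambda)$.

*Proof.* (a) Work over either ring, with uniformizer $\varpi$, and put $L'=\Lambda L$. If $\dim\overline\Lambda P<\dim P$, then the preimages of $P$ and $\overline\Lambda P$ form a pair of larger index than $(L,L')$.

Conversely, suppose $\overline\Lambda$ is semistable and $\Lambda M\subset M'$. Scale $M$ and $M'$ together so that $L\subset M$ and $L'\subset M'$. Let $P_j\subset\overline L$ and $P_j'\subset\overline{L'}$ be the images of $L\cap\varpi^jM$ and $L'\cap\varpi^jM'$. Then $\overline\Lambda P_j\subset P_j'$, so
$$[M:L]=v(\varpi)\sum_{j\ge1}\dim P_j\le v(\varpi)\sum_{j\ge1}\dim P'_j=[M':L'].$$
Hence $[M:M']\le[L:L']$.

It remains to see that semistability persists from $\mathbb F_\ell$ to $\overline{\mathbb F}_\ell$. We have $S(P+Q)=SP+SQ$ and $S(P\cap Q)\subset SP\cap SQ$. So the subspaces maximizing $\dim P-\dim SP$ are closed under sums. The largest one is Galois invariant, and therefore defined over $\mathbb F_\ell$.

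(b) For the same reason, a sum of two extremal lattices is extremal. Take the sum of the finitely many $G$-translates of one of them.

(c) A lift $x$ of the invertible map satisfies $xL=\Lambda L$. ∎

Let $I_G\subset\operatorname{End}W$ be the $\mathbb Z_\ell$-span of the elements $g-1$, and put $d(G)=d(I_G)$. If $n(G)<\infty$, part (b) gives
$$t(G)=t(I_G)\le d(G)\le n(G).$$

**Lemma 2.2.** Let $S\subset\operatorname{Hom}(X,Y)$ be semistable over $\overline{\mathbb F}_\ell$, with $m=\dim X\le4$.

(a) If $m\le2$, then $S$ contains an invertible map.

(b) The same holds if $\ell\neq2$, $Y=X^*$, and $S$ consists of symmetric forms.

(c) The space $M_2(S)\subset\operatorname{Hom}(X^2,Y^2)$ always contains an invertible map.

*Proof.* Call $P$ *tight* if $\dim SP=\dim P$. A tight subspace makes $S$ block triangular, with semistable diagonal blocks $P\to SP$ and $X/P\to Y/SP$. The field is infinite, so the existence of an invertible element of $S$, or of $M_2(S)$, can be checked on each block separately.

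Call $S$ *bad* if it has no invertible element and no tight subspace other than $0$ and $X$. Suppose $S$ is bad, and let $x\in S$ have maximal rank $\rho$, so that $0<\rho<m$. Maximality gives $S\ker x\subset\operatorname{im}x$. As $\ker x$ is not tight, $\rho>m-\rho$. Thus $m\ge3$ and $\rho=m-1$. This proves (a).

Continue with a bad $S$. In suitable bases,
$$x=\begin{pmatrix}1_{m-1}&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}a_y&b_y\\c_y&0\end{pmatrix}\quad(y\in S).$$
The coefficient of $u^2$ in $\det(x+uy)=0$ gives $c_yb_y=0$. So $\Omega(y,z)=c_yb_z$ is alternating. The space $P=x^{-1}(S\ker x)$ has dimension at least $3$, so $SP=Y\not\subset\operatorname{im}x$. This says that $\Omega\ne0$. Now (c) follows from
$$\det\begin{pmatrix}x&uy\\uz&x\end{pmatrix}=\Omega(y,z)\,\Omega(z,y)\,u^4+O(u^5).$$

In the situation of (b) we can choose the two bases dual to each other, so that $c_y=b_y^{T}$. Then $\Omega$ is symmetric as well as alternating, hence zero. So $S$ is not bad, and we may assume it has a tight subspace $P\ne0,X$. By symmetry $P^\circ=(SP)^\perp$ is also tight, of dimension $m-\dim P$.

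If $m\le3$ or $\dim P=2$, apply (a) to the blocks. Otherwise we may assume $m=4$ and $\dim P=1$. If $P\subset P^\circ$, the blocks have sizes $1,2,1$. If not, then $X=P\oplus P^\circ$ is orthogonal for every form in $S$, and the case $m=3$ applies. ∎

**Lemma 2.3.** Let a compact group $G$ act on $W$, put $I=I_G$, and let $m$ be the multiplicity of the trivial representation in $\overline W^{\rm ss}$. There is an idempotent $f\in I$ acting as the identity on every nontrivial composition factor. For any such $f$, the idempotent $e=1-f$ has rank $m$. Moreover:

(a) if $m=0$, then $d(G)=0$;

(b) if $m\le2$ and $n(G)<\infty$, then $t(G)=d(G)=d(eIe)$, where $eIe$ acts on $eW$.

*Proof.* Let $R$ be the $\mathbb Z_\ell$-span of $G$. The image of $I$ in $R/\operatorname{rad}R$ is the product of the simple factors belonging to the nontrivial simple modules. Lift the identity of this product to $x\in I$, and take $f=\lim x^{j!}$. The statement about the rank is clear, and so is (a).

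For (b), put $J=eIe$. The elements $f+y$ with $y\in\mathcal OJ$ show that $d(I)\le d(J)$. Now let $M,M'$ be lattices in $eW$ with $JM\subset M'$. Choose a $G$-stable lattice $L_0$ with $eL_0\subset M'$, and put $Q=fIM+fL_0$. Then
$$I(M\oplus Q)\subset IM+L_0\subset M'\oplus Q.$$
Hence $t(J)\le t(I)\le d(I)\le d(J)$. Finally $t(J)=d(J)$, by Lemmas 2.1 and 2.2(a). ∎

**Lemma 2.4.** Let $\Lambda\subset\operatorname{End}V$ satisfy $\Lambda^*=\Lambda$ and $t(\Lambda)<\infty$, and let it be normalized by a compact group $G\subset\mathrm{GSp}(V)$. There is a $G$-stable extremal $\mathcal O$-lattice $N$ with $\Lambda N=N^\vee$.

*Proof.* Let $L$ be as in Lemma 2.1(b), and put $M=(\Lambda L)^\vee$. Choose a basis $e_i$ of $L$ such that the $\ell^{m_i}e_i$ form a basis of $M$. For $x\in\Lambda$ we have $v\langle xe_i,e_j\rangle\ge-m_j$. Using $x^*$, we also have $v\langle xe_i,e_j\rangle\ge-m_i$.

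So $N=\bigoplus\mathcal O\pi^{m_i}e_i$ satisfies $\Lambda N\subset N^\vee$. Also $[N:N^\vee]=[L:M^\vee]=t(\Lambda)$, which forces $\Lambda N=N^\vee$. The lattice $N$ is $G$-stable because it equals $\sum_{j\in\mathbb Z}(\pi^j\mathcal OL\cap\pi^{-j}\mathcal OM)$. ∎

## 3. A congruence of characteristic polynomials

Let $G\subset\mathrm{GSp}(V)$ be compact, with $n=n(G)$. Consider the $8$-dimensional representations
$$U=V\oplus V^*,\qquad U'=\mu\oplus\mu^{-1}\oplus(\wedge^2V\otimes\mu^{-1}).$$
The symplectic form gives $U'$ a trivial subrepresentation. The use of exterior powers in this problem, modulo $\ell$, goes back to Katz [Ka].

**Lemma 3.1.** For $x\in M_j(\mathcal O[G])$, the characteristic polynomials of $x$ on $U^j$ and on $U'^j$ are congruent modulo $\ell^n$.

*Proof.* An element $g\in\mathrm{GSp}(V)$ has eigenvalues $\alpha,\beta,\mu/\beta,\mu/\alpha$ and characteristic polynomial $T^4-aT^3+bT^2-\mu aT+\mu^2$. Its characteristic polynomials on $U$ and $U'$ have coefficients in $\mathbb Z[a,b,\mu^{\pm1}]$. If $\alpha=1$, both have the roots
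$$1,\ 1,\ \mu^{\pm1},\ \beta^{\pm1},\ (\mu/\beta)^{\pm1}.$$
So their difference vanishes whenever $\det(1-g)=1-a+b-\mu a+\mu^2$ does. This expression is monic and linear in $b$, so it divides the difference. This proves the lemma for $x=g$.

The lemma follows for $x=B\otimes g$ with $B\in M_j(\mathcal O)$. Now apply Amitsur's theorem [Am]: the coefficients of the characteristic polynomial of a sum of matrices are universal integer polynomials in the coefficients of the characteristic polynomials of products of the summands. ∎

**Proposition 3.2.** We have
$$n\le2d(G),\qquad n\le4t(G),\qquad n\le d(G)+d(G\text{ on }V\otimes\mu).$$

*Proof.* Let $\Sigma=\Sigma^{-1}\subset G$ be a finite set such that the elements $g-1$, for $g\in\Sigma$, span $I_G$ both on $V$ and on $V\otimes\mu$. Let
$$x=\sum_{g\in\Sigma}B_g\otimes(g-1),\qquad B_g\in M_j(\mathcal O).$$
Then $x$ is singular on $U'^j$. By Lemma 3.1,
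$$\det(x\mid V^j)\,\det(x\mid V^{*j})\equiv0\pmod{\ell^n}.$$
Both factors are polynomials in the entries of the $B_g$. The substitution $B_g\mapsto B_{g^{-1}}^T$ exchanges them. Since the residue field is infinite, the least valuation of a value of a polynomial is the least valuation of a coefficient. By Gauss's lemma this quantity is additive in products.

Hence $n\le2v(\det y)$ for some $y$ of least determinant valuation in $M_j(\mathcal OI_G)$. For $j=1$ this is the first inequality. For $j=2$, Lemma 2.2(c) provides $y$ with $v(\det y)=2t(G)$, which gives the second.

For the third, note that the congruence of Lemma 3.1 survives twisting by $\mu$. We have $U\otimes\mu\cong(V\otimes\mu)\oplus V$, and $U'\otimes\mu$ again contains the trivial representation. Now argue as before with $j=1$. ∎

Suppose the trivial representation occurs at least three times in $\overline V^{\rm ss}$. By duality so does $\overline\mu$, so $\overline\mu=1$. The determinant then shows that all four factors are trivial, so $G$ is pro-$\ell$. Lemma 2.3 and Proposition 3.2 therefore give:
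$$\text{if $G$ is not pro-$\ell$, then }\ d(G)=t(G)\ \text{ and }\ n(G)\le2t(G).\tag{2}$$
With the bound $n\le4t(G)$, this proves Theorem 1(a) except for pro-$\ell$ images with $\ell\ge5$. These are treated in §5.

*Proof of Theorem 3(a).* By duality, $\omega^{-1}$ is not a factor of $A[\ell]$ either. So $d(G\text{ on }V\otimes\mu)=0$ by Lemma 2.3(a). Also $G$ is not pro-$\ell$. Proposition 3.2 and (2) give $n\le d(G)=t(G)$.

Now suppose that $n_\ell>t_\ell$ and that $\omega$ has order at least $3$. Then $t_\ell\ge1$, so $1$ is a factor of $A[\ell]$. By duality so is $\omega$, and by the first part so is $\omega^2$. These three characters are distinct. The determinant is $\omega^2$, so the fourth factor is $\omega^{-1}$. ∎

## 4. Subgroups of $\mathrm{Sp}_4$

**Proposition 4.1.** Let $G\subset\mathrm{Sp}(V)$ be compact, with $n=n(G)<\infty$. If $\ell\ge5$, then $t(G)=n$. If $\ell=3$, then $t(G)\ge\min(n,2)$.

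*Proof.* Put $I=I_G$. Here $U\cong V^2$ and $U'=1^2\oplus\wedge^2V=1^3\oplus W$, where $W$ is self-dual of dimension $5$.

**Case 1: $G$ is not pro-$\ell$.** Carry out the construction of Lemma 2.3 on $V\oplus U'$, with augmentation ideal $\mathcal I$. The span of $G$ carries the involution $g^*=g^{-1}$. Taking $f=\lim(xx^*)^{j!}$, we get $e=e^*$. So $eV$ is symplectic, of dimension $0$ or $2$. If $eV=0$, then $n=0$ by (2).

Otherwise $\overline V^{\rm ss}=1^2\oplus\rho$, where $\rho$ has determinant $1$ and no trivial factor. Then $\overline W^{\rm ss}=1\oplus\rho^2$, so $eW$ is a line.

Let $y\in\mathcal O\,e\mathcal Ie$. Write $\tau$ and $\Delta$ for its trace and determinant on $eV$, and $\psi$ for the scalar by which it acts on $eW$. Lemma 3.1 gives
$$T^4(T^2-\tau T+\Delta)^2\equiv T^7(T-\psi)\pmod{\ell^n}.$$
Thus $2\tau\equiv\psi$ and $\tau^2+2\Delta\equiv0$.

The element $yy^*$ acts on $eV$ as the scalar $\Delta$, and on $eW$ as $\psi^2$. Applying the first congruence to $yy^*$ gives $4\Delta\equiv\psi^2\equiv4\tau^2$. Hence
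$$\Delta\equiv\tau^2,\qquad3\Delta\equiv0\pmod{\ell^n}.$$
By Lemma 2.3(b), $t(G)$ is the least value of $v(\Delta)$. This proves the claim for $\ell\ge5$.

For $\ell=3$, the elements of $e\mathcal Ie$ are nilpotent modulo $3$. So $\tau\in3\mathcal O$, and $v(\Delta)\ge\min(n,2)$.

**Case 2: $G$ is pro-$\ell$ and $\ell\ge5$.** Define $\mathcal O$-linear maps $u:\mathcal O[G]\to\mathfrak{sp}(V)\otimes\mathcal O$ and $\Theta:\mathcal O[G]\to\mathcal O[G]$ by
$$u[g]=g-g^{-1},\qquad\Theta[g]=\tfrac12\big(\operatorname{tr}(g)[g]-[g^2]\big).$$
Then
$$u\Theta[g]=\tfrac12(g-g^{-1})(\operatorname{tr}g-g-g^{-1}).\tag{3}$$
On $\wedge^2V$, the element $[g]-[g^{-1}]$ acts as the Lie algebra element $u\Theta[g]$ does. It suffices to check this polynomial identity for diagonal $g$. There it reduces to
$$\alpha\beta-(\alpha\beta)^{-1}=\tfrac12(\alpha-\alpha^{-1})(\beta+\beta^{-1})+\tfrac12(\beta-\beta^{-1})(\alpha+\alpha^{-1}).$$

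Let $z=\sum a_g[g]$. Write $T^4-sT^2+p$ and $T^4-s'T^2+p'$ for the characteristic polynomials of $uz$ and $u\Theta z$ on $V$. Lemma 3.1, applied to $\sum a_g([g]-[g^{-1}])$, gives
$$(T^4-sT^2+p)^2\equiv T^4(T^4-2s'T^2+s'^2-4p')\pmod{\ell^n}.$$
So $s\equiv s'$ and $p\equiv-2p'$. That is,
$$\det(uz)\equiv-2\det(u\Theta z)\pmod{\ell^n}.\tag{4}$$

Fix a stable lattice $L_0$. Let $G_n$ be the image of $G$ in $\mathrm{GL}(L_0/\ell^nL_0)$, and put $M=(\mathbb Z/\ell^n)[G_n]$. The operator $\Theta$ acts on the finite module $M$. The class of $\det(uz)$ modulo $\ell^n$ depends only on the image of $z$ in $M\otimes\mathcal O$.

Let $M_1\subset M$ be the largest submodule on which $\Theta-1$ is nilpotent. Let $Z\subset\mathbb Z_\ell[G]$ be its preimage, and put $\Lambda=u(Z)\subset I$. The group $G$ normalizes $\Lambda$, because $\Theta$ commutes with conjugation. We show that
$$n\le d(\Lambda)=t(\Lambda)\le t(G).$$

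*First inequality.* On $M_1$ we have $\Theta^q=1$ for some power $q$ of $\ell$. Iterating (4) gives $(1-(-2)^q)\det(uz)\equiv0\pmod{\ell^n}$ for all $z\in\mathcal OZ$. The factor $1-(-2)^q\equiv3\pmod\ell$ is a unit. So $d(\Lambda)\ge n$.

*The equality.* Choose $g$ with $g-1$ invertible. As $G$ is pro-$\ell$, the element $\ell^n(g-g^{-1})\in\Lambda$ is also invertible, so $t(\Lambda)<\infty$. Take $N$ as in Lemma 2.4. Since $\Lambda\subset\mathfrak{sp}(V)$, the space $\overline\Lambda\subset\operatorname{Hom}(\overline N,\overline{N^\vee})$ consists of symmetric forms. Lemmas 2.1 and 2.2(b) give $d(\Lambda)=t(\Lambda)$.

*Last inequality.* Fitting's lemma gives $\mathbb Z_\ell[G]=Z+(\Theta-1)\mathbb Z_\ell[G]$. By (3) and $\operatorname{tr}g\equiv4\pmod\ell$, we have $u(\Theta-1)[g]\in\ell I+I^2$. Also $u[g]\equiv2(g-1)\pmod{I^2}$. Hence $I=\Lambda+\ell I+I^2$. Since $I$ is topologically nilpotent and $\Lambda N$ is $G$-stable, Nakayama's lemma gives $IN=\Lambda N$. So $t(\Lambda)=[N:IN]\le t(G)$.

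**Case 3: $G$ is pro-$3$.** Here $t(G)\ge1$, so we must show that $t(G)=1$ implies $n=1$.

If $t(G)=1$, every stable $\mathbb Z_3$-lattice $L$ has $[L:IL]=1$. So $IL$ is its unique maximal proper stable sublattice. The stable lattices therefore form a single chain $(L_i)_{i\in\mathbb Z}$, with $L_{i+1}=IL_i$ and $L_{i+4}=3L_i$.

The kernel $G_i$ of the action on $L_i/L_{i+2}$ has index $3$, and depends only on $i$ modulo $4$. We have $L_i^\vee=L_{c-i}$, where $c=[L_0:L_0^\vee]$ is even. By duality $G_{c/2}=G_{c/2-2}$. So there are at most three distinct subgroups $G_i$. They have index $3$ and an open common subgroup, so they do not cover $G$. An element $g$ outside their union satisfies $(g-1)L_0=L_1$. Hence $n=1$. ∎

Proposition 4.1 and the bound $n\le4t$ prove the "only if" part of Theorem 2.

*Proof of Theorem 3(b).* Thicken the Galois image to an open group $G$, keeping $\mu\equiv1\pmod{\ell^r}$. Let $\nu\equiv1\pmod{\ell^r}$ be the square root of $\mu$, and put $G_0=\{\nu(g)^{-1}g: g\in G\}\subset\mathrm{Sp}(V)$.

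If $g_0\in G_0$ has characteristic polynomial $T^4-aT^3+bT^2-aT+1$, then
$$\det(1-\nu g_0)=\nu^2(z^2-az+b-2),\qquad z=\nu+\nu^{-1}\equiv2\pmod{\ell^{2r}}.$$
So $n(G_0)\ge\min(n(G),2r)$.

Apply Lemma 2.4 to $I_{G_0}$. Since the form is alternating, the elementary divisors of $N/N^\vee$ have valuations $c_1,c_1,c_2,c_2$, where $2c_1+2c_2=t(G_0)$. The group $G$ acts trivially on $N/(N^\vee+\ell^rN)$. Therefore
$$t(G)\ge2\min(c_1,r)+2\min(c_2,r)\ge\min(t(G_0),2r).$$
Now apply Proposition 4.1 to $G_0$. ∎

## 5. Pro-$\ell$ subgroups of $\mathrm{GSp}_4$

**Proposition 5.1.** Let $\ell$ be odd. Let $G\subset\mathrm{GSp}(V)$ be an open pro-$\ell$ subgroup, and put $H=G\cap\mathrm{Sp}(V)$. Then $d(G)=t(G)$ or $t(H)\le2t(G)$.

This completes the proof of Theorem 1(a). In the first case, $n(G)\le2d(G)=2t(G)$. In the second case, for $\ell\ge5$, Proposition 4.1 gives $n(G)\le n(H)=t(H)\le2t(G)$.

*Proof.* Put $I=I_G$ and $J=I_H$. The group $G/H\subset1+\ell\mathbb Z_\ell$ is topologically generated by the class of one element $\gamma$. So every $G$-stable lattice $M$ satisfies
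$$IM=JM+(\gamma-1)M.\tag{5}$$

By Lemma 2.4 there is a $G$-stable $\mathcal O$-lattice $N$ with $JN=N^\vee\subset N$ and $[N:N^\vee]=t(H)$. Among the $G$-stable $\mathcal O$-lattices that are contained in $N$ and extremal for $I$, choose a maximal one $L$. Put $L'=IL$. We regard $\overline I$, $\overline J$ and $\gamma-1$ as maps $\overline L\to\overline{L'}$.

Let $P_j$ be the image of $L\cap\pi^jN$ in $\overline L$. We claim that
$$j\ge1\ \text{ and }\ P_j\ne0\quad\Longrightarrow\quad\dim\overline IP_j>\dim P_j.\tag{6}$$
Otherwise the two dimensions are equal, and the preimage $L_j=\pi L+(L\cap\pi^jN)$ of $P_j$ is extremal. Then $\pi^{-1}L_j$ is $G$-stable, extremal, contained in $N$, and strictly larger than $L$. This contradicts the choice of $L$.

Let $\pi^{f_1},\dots,\pi^{f_4}$ be the elementary divisors of $L$ in $N$, with $f_1\ge\dots\ge f_4\ge0$. Then $\dim P_j=\#\{i:f_i\ge j\}$. By (6), $P_1\neq\overline L$, so $f_4=0$. Put $Y=\overline J\,\overline L$.

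**Suppose $\dim Y\le2$.** By (5), the map $\gamma-1:\overline L\to\overline{L'}/Y$ is onto. It is $G$-equivariant because $G/H$ is abelian. So its kernel $P$ is $G$-stable and has dimension $\dim Y$. By (5), $\overline IP\subset Y$.

Thus $\overline I$ is block triangular. The block $P\to Y$ is semistable of size at most $2$, and $\gamma-1$ is invertible on the other block. By Lemma 2.2(a), $\overline I$ contains an invertible map. Hence $d(G)=t(G)$.

**Suppose $\dim Y\ge3$.** We first prove four facts. "Primitive" and "summand" refer to $L'$.

1. *There is a primitive vector $u_1\in L'\cap\pi^{f_1}N^\vee$.* It suffices to show that $\overline JP_{f_1}\ne0$. For $f_1=0$ this space is $Y$. For $f_1\ge1$ it is nonzero by (5) and (6), since $\dim(\gamma-1)P_{f_1}\le\dim P_{f_1}$.

2. *There is a rank $3$ summand $E\subset N^\vee$ containing $u_1$.* Indeed, the image of $L'\cap N^\vee$ in $\overline{L'}$ contains $Y$ and $\overline u_1$.

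3. *There is a rank $3$ summand $E'\subset\pi^{f_2}N$ containing $u_1$.* This is clear if $f_2=0$. Otherwise the image of $L'\cap\pi^{f_2}N$ contains $\overline IP_{f_2}$, which has dimension at least $3$ by (6). Also $u_1\in\pi^{f_2}N$.

4. *We have $L'\subset\pi^{f_3}N$.* This is clear if $f_3=0$. Otherwise (6) gives $\overline IP_{f_3}=\overline{L'}$, so $L'=I(L\cap\pi^{f_3}N)$.

By facts 2 and 4, $\langle E,L'\rangle\subset\pi^{f_3}\mathcal O$. Since $L'/E$ is cyclic and the form is alternating, $\langle L',L'\rangle\subset\pi^{f_3}\mathcal O$.

The summand $E\cap E'$ has rank at least $2$. So we can extend $u_1$ to a basis $u_1,\dots,u_4$ of $L'$ with $u_2\in E\cap E'$ and $u_3\in E'$. Put $b_{ij}=\langle u_i,u_j\rangle$. Then
$$b_{12},b_{13}\in\pi^{f_1+f_2}\mathcal O,\quad b_{14}\in\pi^{f_1+f_3}\mathcal O,\quad b_{23}\in\pi^{f_2}\mathcal O,\quad b_{24},b_{34}\in\pi^{f_3}\mathcal O.$$
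So the Pfaffian $b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}$ is divisible by $\pi^{f_1+f_2+f_3}$.

Write $\operatorname{pf}(M)$ for the valuation of the Pfaffian of the form on a lattice $M$. We have just shown that $\operatorname{pf}(L')\ge[N:L]$. In general $[M:M']=\operatorname{pf}(M')-\operatorname{pf}(M)$, and $\operatorname{pf}(N^\vee)=-\operatorname{pf}(N)$. Therefore
$$t(G)=[L:L']=\operatorname{pf}(L')-\operatorname{pf}(N)-[N:L]\ \ge\ -\operatorname{pf}(N)=\tfrac12\,t(H).\qquad∎$$

## 6. Examples

There is a principally polarized abelian surface over $\mathbb Q$ with $\ell$-adic image $\mathrm{GSp}_4(\mathbb Z_\ell)$ [LSTX, Theorem 1.3]. As in [CY, §1.2], every open subgroup is then the image over some number field, and the surface is absolutely simple. By thickening, it suffices to construct compact subgroups of $\mathrm{GSp}_4(\mathbb Z_\ell)$ with the required invariants.

### Proof of Theorem 1(b)

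Put $k=n-t$, so that $0\le k\le t$. Let
$$w=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
These generate a dihedral group $D$ of order $12$. For $h\in D$, put $\sigma_h=1$ if $\det h=1$ and $\sigma_h=\sigma$ otherwise. Let $\Gamma(\ell^j)\subset\mathrm{SL}_2(\mathbb Z_\ell)$ be the principal congruence subgroup, and define
$$G=\{(hu_1,\ \sigma_hu_2):h\in D,\ u_1\in\Gamma(\ell^k),\ u_2\in\Gamma(\ell^t)\}.$$
The two components have equal determinant, so $G\subset\mathrm{GSp}_4(\mathbb Z_\ell)$.

If $\det h=1$, then $\det(1-u_2)$ is divisible by $\ell^{2t}$, hence by $\ell^n$. If $\det h=-1$, then both $h$ and $\sigma$ have eigenvalue $1$, so $\det(1-g)$ is divisible by $\ell^k\ell^t=\ell^n$. Moreover
$$\det\left(1-\sigma\begin{pmatrix}1&x\\0&1\end{pmatrix}\right)=-x.\tag{7}$$
So $n(G)=n$.

The vector $(0,0,1,1)$ is fixed modulo $\ell^t$, so $t(G)\ge t$. For the reverse inequality use (1). The first component contributes $0$, because $\det(1-w)=1$. The second contributes at most $t$, by (7). ∎

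### Proof of Corollary 5

Take a surface $A/K$ with $(t_\ell,n_\ell)=(k-1,k)$. Choose a prime $p\neq\ell$ that splits completely in $K$. By Deuring's theorem there is an elliptic curve over $\mathbb F_p$ with exactly $p$ points. Lift it to a curve $E/\mathbb Q$. Then $n_\ell(E_K)=0$. By (1), $A\times E^j$ is a counterexample modulo $\ell^k$ for every $j\ge0$. ∎

### The "if" part of Theorem 2

For $s\ge1$, let $\Gamma_s\subset\mathrm{SL}_2(\mathbb Z_\ell)$ consist of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a-1\equiv d-1\equiv c\equiv0\pmod{\ell^s}$. The map $(\beta,\kappa)=(b,c/\ell^s)\bmod\ell$ is a homomorphism onto $\mathbb F_\ell^2$. Extend $\beta$ and $\kappa$ linearly to $\mathcal OI_{\Gamma_s}$. Then $\ell^{-s}\det x\equiv-\beta(x)\kappa(x)\pmod\pi$.

Let $\ell\le3$ and $k\ge3$. Let $G\subset\Gamma_1\times\Gamma_{k-2}$ be the preimage of
$$\{(a,\ b,\ a+b,\ a-b):a,b\in\mathbb F_\ell\}.$$
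Every vector in this plane has a zero coordinate, so $n(G)\ge k$. No coordinate vanishes identically, so $t(G)\le d(G)=k-1$.

For $\ell=k=2$ we recall Serre's example. Consider the elements of $\mathrm{Sp}_4(\mathbb Z_2)$ that are lower unitriangular modulo $2$, for an antidiagonal form. The reductions $\alpha,\gamma,f$ of $g_{21},g_{32},g_{14}/2$ are independent homomorphisms to $\mathbb F_2$, and $g_{43}\equiv g_{21}$. On the $\mathcal O$-span of the elements $g-1$ we have $\tfrac12\det\equiv\alpha^2\gamma f\pmod\pi$. So the subgroup $\alpha+\gamma+f=0$ has $n\ge2$ and $d=1$. ∎

### Proof of Theorem 3(c)

Theorem 3(b) excludes $\delta=1$. The group in the proof of Theorem 1(b), with $(t,n)=(1,2)$, gives $\delta=2$.

Let $\delta\ge3$, so that $\ell\ge5$. Let $C\subset\mathbb Z_\ell^\times$ be the preimage of the subgroup of order $\delta$ in $\mathbb F_\ell^\times$. Take a basis $e_0,\dots,e_3$ whose only nonzero pairings are $\langle e_i,e_{3-i}\rangle=(-1)^i$. Define $X,Y\in\mathfrak{sp}_4$ by $Xe_i=e_{i+1}$ and $Ye_i=e_{i-1}$, where $e_{-1}=e_4=0$.

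The matrix $h(m)=\operatorname{diag}(m^{-1},1,m,m^2)$ has multiplier $m$ and conjugates $X$ to $mX$. Put
$$B=\{\exp(aX)h(m):a\in\mathbb Z_\ell,\ m\in C\}.$$
Let $\mathfrak m\subset\mathfrak{sp}_4(\mathbb F_\ell)$ be the span of the $B$-conjugates of $Y$, and put
$$G=B\cdot\{g\in\mathrm{Sp}_4(\mathbb Z_\ell):g\equiv1+\ell Z\ (\mathrm{mod}\ \ell^2)\text{ for some }Z\in\mathfrak m\}.$$
Then $\mu(G)=C$.

*We have $n(G)\ge2$.* For $b\in B$ the matrix $1-b$ is singular. Let $Q_b$ be its adjugate. Then $Q_bb=Q_b$, and
$$\det(1-b(1+\ell Z))\equiv-\ell\operatorname{tr}(Q_bZ)\pmod{\ell^2}.$$
The set of all $Q_b$ is stable under conjugation by $B$. So it suffices to prove $\operatorname{tr}(Q_bY)=0$ for all $b$.

This is a polynomial identity in $a$ and $m^{\pm1}$, so we may assume $m\ne1$. Then $b=uh(m)u^{-1}$, with $u=\exp(a'X)$ and $a'=a/(1-m)$. The adjugate of $1-h(m)$ is a multiple of the coordinate projection onto $e_1$. The diagonal part of $u^{-1}Yu$ is
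$$-a'[X,Y]=-a'\operatorname{diag}(-1,0,0,1),$$
whose entry at $e_1$ is zero. So the trace vanishes.

*We have $t(G)\le1$.* Choose $m\in C$ with $m^2\not\equiv1\pmod\ell$, and put
$$x=(h(m)-1)+(\exp X-1)+(\exp(\ell Y)-1)\in I_G.$$
Modulo $\ell^2$, this is $\ell Y$ plus a lower triangular matrix. That matrix has subdiagonal entries $1$ and diagonal $(d_0,d_1,d_2,d_3)=(m^{-1}-1,\,0,\,m-1,\,m^2-1)$. Hence
$$\det x\equiv-\ell(d_2d_3+d_0d_3+d_0d_1)=-\ell\,(m^2-1)(m-1)^2/m\pmod{\ell^2}.$$
So $t(G)\le d(G)\le1$. ∎

## 7. Surfaces over $\mathbb Q$

*Proof of Theorem 4(a).* Let $E_1$ be the curve $y^2=x^3-432$, which is the Fermat cubic. Let $E_2$ be $y^2=x^3-1$, and put $A=E_1\times E_2$. Both $E_1[3]$ and $E_2[2]$ are rational over $\mathbb Q(\zeta_3)$. So $36\mid\#A(\mathbb F_p)$ when $p\equiv1\pmod3$. If $p\ge5$ and $p\equiv2\pmod3$, each curve has $p+1$ points, and again $36\mid\#A(\mathbb F_p)$. Thus $n_2(A)\ge2$ and $n_3(A)\ge2$.

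Over $\mathbb F_5$ and $\mathbb F_7$, the curve $E_1$ has $6$ and $9$ points, and $E_2$ has $6$ and $4$ points. By (1), $t_2(A)\le1$ and $t_3(A)\le1$. ∎

*Proof of Theorem 4(b).* Suppose $\ell\ge5$ and $n_\ell(A)>t_\ell(A)$. Theorems 1(a) and 3(a) give $n_\ell(A)\ge2$ and $A[\ell]^{\rm ss}=\omega^{-1}\oplus1\oplus\omega\oplus\omega^2$.

If $A$ is semistable at $\ell$, then inertia at $\ell$ acts on each one-dimensional factor of $A[\ell]$ by $1$ or $\omega$ ([Ra, Corollaire 3.4.4] and [Gr]). This excludes $\omega^2$.

Now let $\ell\ge13$, with no hypothesis on the reduction. Let $p\in\{2,3\}$, and let $\phi$ be any lift of arithmetic Frobenius at $p$. The characteristic polynomial $P$ of $\phi$ on $V_\ell(A)$ lies in $\mathbb Z[T]$, and its complex roots have absolute value $1$, $\sqrt p$ or $p$ [Gr, Théorème 4.3 and Corollaire 4.4]. Since $\mu(\phi)=p$, we can write
$$P(T)=(T^2-y_1T+p)(T^2-y_2T+p),\qquad|y_i|\le p+1.$$
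The integer $P(1)$ is divisible by $\ell^2$, and $|P(1)|\le4(p+1)^2\le64$. So $P(1)=0$. We may therefore take $y_1=p+1$, and then $y_2\in\mathbb Z$.

Comparing traces modulo $\ell$ gives $\ell\mid p^3+1-py_2$. For $p=2$ this integer lies between $3$ and $15$, so $\ell=13$. For $p=3$ it lies between $16$ and $40$ and is congruent to $1$ modulo $3$. No such integer is divisible by $13$, a contradiction. ∎
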